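\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,booktabs}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}

\title{The Economics of Proof-of-Useful-Work with Arbitrary Technology:\\
A Sharp Threshold for Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a proof-of-useful-work (PoUW) blockchain, one computation earns both block rewards and revenue from a useful product such as machine-learning inference. Pass (2026) showed that the ratio $\theta$ of block rewards to inference spending determines a unique equilibrium, assuming one kind of compute, one PoUW scheme and price-taking miners.

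We determine how far this conclusion survives without these assumptions. We allow arbitrary convex technologies, several useful markets and chains, and firms with market power. An equilibrium exists for every $\theta$. With price-taking miners and demand elasticity $\eps$, it is unique for every technology \emph{if and only if} $\theta\le 4\eps/(\eps-1)^2$. Above this threshold, under elastic demand, adding a fixed stock of ASICs to Pass's model can produce three equilibria with different attack costs. Market power in mining leaves the threshold unchanged. Market power in inference lowers it to exactly $(3\eps+1)/(\eps(\eps-1))$ for $\eps>1$.

Below the threshold, the feedback between token value and inference spending is a contraction, and we find its worst-case modulus. Above it, we determine which pairs of prices can coexist as competitive equilibria. For a single kind of compute, we give the equilibrium in closed form for every menu of PoUW schemes and every $\theta$.
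\end{abstract}

\tableofcontents

\section{Introduction}

A proof-of-work blockchain \cite{Nakamoto} pays miners in its own token for computation that secures the ledger. In a proof-of-useful-work (PoUW) blockchain \cite{Ball,KW}, the same computation also yields something that can be sold, for instance inference. This ties two markets together. Block rewards can subsidize inference, and spending on inference supports the token in which the rewards are paid.

Pass \cite{Pass} gave an equilibrium analysis of this loop. In his model, a unit of compute costs $e$ and has three uses. Solo mining ($M$) yields one unit of security, solo inference ($L$) yields one unit of inference, and duplex work ($D$) yields $1/\gamma$ units of security together with $1/\alpha$ units of inference. Let $R$ be the number of tokens issued per block, $P$ their price, and $p$ and $Q$ the price and quantity of inference. His main theorem \cite[Theorem~1]{Pass} says that, apart from knife-edge parameters, each value of the \emph{token--inference (T/I) ratio}
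\[
\theta=\frac{PR}{pQ}
\]
corresponds to exactly one equilibrium, which he computes. He also shows that a majority attack costs $PR/2$, so $\theta$ determines the economic security of the chain.

\paragraph{Does the T/I ratio always determine the equilibrium?}
A positive feedback loop is a natural source of multiple equilibria, yet there is only one in Pass's model, however large $\theta$ is. One would like to know whether this is a fact about PoUW or about the technology he assumes. His extension to an upward-sloping supply of compute keeps all machines identical in what they can produce. In practice, some hardware can only mine, overheads vary with the workload, a protocol may let miners tune their own scheme \cite{Ding}, and large inference providers do not take prices as given.

\paragraph{Our Results in a Nutshell:}
The strongest conceivable extension of Pass's theorem is uniqueness for every convex technology and every $\theta$. We show that this is false, and we find the exact range of $\theta$ in which it is true. The range depends only on demand and on concentration in the inference market.

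\subsection{Modeling a General Proof of Useful Work Economy}

We describe each producer by a convex cost function of the inference and the security that it supplies. This covers any collection of hardware types, each with its own capacity, running cost and menu of schemes. There is a price-taking fringe and any finite number of other firms. In each market, a firm is either a price-taker or strategic. Strategic firms compete \`a la Cournot in inference and \`a la Tullock for block rewards. As in \cite{Pass}, all producers take the token price as given, and in equilibrium that price satisfies $PR=\theta pQ$.

Let $v(Q)$ be the inverse demand for inference. Its \emph{elasticity} and \emph{curvature} are
\[
\eps=-\frac{v}{Qv'},\qquad \rho=-\frac{Qv''}{v'}.
\]
We measure concentration by the Herfindahl index of the inference market, that is, the sum of the squared market shares of the firms that are strategic in it. When such firms are present, we assume that marginal revenue is declining.

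\subsection{The Main Theorem}

We state the result here for one useful market and one chain. Theorem~\ref{thm:main} allows any number of each.

\begin{theorem}[Equilibria under arbitrary technology, informal]\label{thm:informal}
Fix the demand for inference and a bound $H\in[0,1]$ on the Herfindahl index, and let
\[
\theta^*=\inf_{Q}\ \frac{\eps\,(4-H\rho^2)}{(\eps-1)^2}.
\]
\begin{enumerate}
\item \textbf{Existence.} Every economy has an equilibrium for every $\theta>0$.
\item \textbf{Uniqueness.} If $\theta\le\theta^*$, then in every economy all equilibria that respect the bound have the same inference price, inference quantity and token price.
\item \textbf{Sharpness.} If $\theta>\theta^*$, then some economy has two equilibria that respect the bound and differ in all three.
\end{enumerate}
\end{theorem}

The choice $H=0$ corresponds to price-taking in inference, and $H=1$ imposes no restriction. Concentration in mining does not enter the formula. Table~\ref{tab:thresholds} evaluates it for isoelastic demand, where $\rho=1+1/\eps$.

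\begin{table}[h]
\centering
\caption{The threshold $\theta^*$ under isoelastic demand. The second row requires $\eps>1$.}
\label{tab:thresholds}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lcccccc}
\toprule
Inference market & $\theta^*$ & $\eps=\frac12$ & $\eps=\frac32$ & $\eps=2$ & $\eps=3$ & $\eps=6$\\
\midrule
Price-taking & $4\eps/(\eps-1)^2$ & $8$ & $24$ & $8$ & $3$ & $24/25$\\
Any oligopoly & $(3\eps+1)/(\eps(\eps-1))$ & -- & $22/3$ & $7/2$ & $5/3$ & $19/30$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{The feedback loop.}
Start from a dollar value of the block reward, let the markets clear, and reprice the token according to the resulting inference spending. We show that this map is Lipschitz in the square root of the reward, with constant $\sqrt{\theta/\theta^*}$, and that no smaller constant works for all technologies (Corollary~\ref{cor:loop}). For $\theta<\theta^*$ the loop therefore converges geometrically from every starting point. Up to the threshold, the token price also increases strictly with $\theta$, whether or not demand is elastic (Corollary~\ref{cor:monotone}).

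\paragraph{Above the threshold.}
Multiplicity needs only a small change to Pass's model. Under elastic demand, a fixed stock of ASICs is enough to generate three equilibria at any $\theta>4\eps/(\eps-1)^2$ (Proposition~\ref{prop:asic}). For price-taking economies with arbitrary demand, Theorem~\ref{thm:coexist} characterizes the pairs of prices that can be equilibria at once. This gives a tight bound on their ratio under isoelastic demand.

\subsection{Closed Forms for a Menu of Schemes}

What protects Pass's model at large $\theta$ is that it has one kind of compute and one useful product. Under these two assumptions, his closed form extends to any menu of schemes.

\begin{theorem}[Informal; see Theorem~\ref{thm:menu}]
Suppose that a unit of compute can produce any pair $(x,u)$ of inference and security in a compact convex set. For every $\theta>0$, equilibrium prices and total outputs are unique. Compute is used so as to maximize $xu^\theta$, and the inference price is $e/((1+\theta)x)$.
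\end{theorem}

\subsection{Conclusions and Discussion}

For elasticities between $1/2$ and $2$ and a competitive inference market, the threshold is at least $8$. This range contains the value used in Pass's illustrations and the cloud-computing estimates surveyed in \cite{HS}. In this range, unless block rewards are many times larger than inference spending, the T/I ratio determines the equilibrium whatever hardware is in use. The guarantee is much weaker when demand is very elastic or very inelastic: the threshold falls below $1$ once $\max\{\eps,1/\eps\}>3+2\sqrt2$.

\paragraph{Limitations.}
We assume convex costs, and we do not treat firms that internalize their own effect on the token price. For $H>0$, our sharpness example uses a firm that supplies most of the hashrate. We do not determine the exact threshold when $H>0$ and each miner's share is also capped. Our uniqueness guarantee applies in that case, but may not be tight.

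\subsection{Related Work}

\paragraph{Market equilibria of PoUW.}
The closest work is \cite{Pass}, from which we take the T/I ratio, the duplex technology and the measure of attack cost. That paper also suggests studying more general ``conjoint production markets''. Hull and Sattath \cite{HS} study a related competitive model with a fixed dollar reward, and show that PoUW can raise electricity use when demand is elastic.

\paragraph{Miner equilibria.}
Fiat et al.\ \cite{Fiat} study finitely many miners with different costs. Bar-On, Komargodski and Weinstein \cite{BarOn} add rewards for useful work, which they take as exogenous. Bissias et al.\ \cite{Bissias} study the allocation of hashrate across chains. Pagnotta \cite{Pagnotta} obtains multiple equilibria in Bitcoin because token demand responds to security. That channel is absent from our model.

\paragraph{Uniqueness through monotonicity.}
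Our method is classical in outline. In general equilibrium theory, uniqueness for every production technology is governed by the weak axiom for demand, with the converse going back to Scarf (see Kehoe \cite{Kehoe}). The constant $4$ in our threshold arises from completing a square, as it does in the Mityushin--Polterovich criterion for monotone demand \cite{MP}. For games, the monotonicity argument is due to Rosen \cite{Rosen}. It is known to apply to proportional sharing of a \emph{fixed} prize \cite{Goodman,EMN}, and to multi-market Cournot games under curvature bounds \cite{Abolhassani,HM}. Our contribution is to quantify the failure of monotonicity when the prize is tied to spending in another market, and to show that the resulting bound is exact.

\section{Model and Equilibrium Definition}\label{sec:model}

\subsection{Activities and Technology}

There are $n\ge1$ useful markets, indexed by $j$, and $m\ge1$ chains, indexed by $k$. Agent $i\in\{0,\dots,N\}$ supplies a bundle $y_i=(q_i,s_i)\in\R_+^n\times\R_+^m$ of useful output and security (hashrate). The totals are $Q_j=\sum_iq_{ij}$ and $S_k=\sum_is_{ik}$. As in \cite{Pass}, we consider only \emph{non-degenerate} profiles $y=(y_0,\dots,y_N)$, in which all totals are positive. We write $|\cdot|$ for the $\ell_1$ norm.

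\begin{definition}[Technology]
A \emph{technology} is a convex, lower semicontinuous function $C:\R_+^{n+m}\to[0,\infty]$ such that $C(0)=0$ and $C(z)\ge c_1|z|-c_2$ for some constants $c_1,c_2>0$ and all $z$.
\end{definition}

Agent $i$ has technology $C_i$. Agent $0$ is the \emph{fringe}, and we assume that $C_0(y^\circ)<\infty$ for some strictly positive bundle $y^\circ$. We write $\mu\in\partial C(z)$ if $C(z')\ge C(z)+\mu\cdot(z'-z)$ for all $z'\ge0$. The technology of \cite{Pass} is the case $n=m=1$, $N=0$ and
\[
C_0(Q,S)=\min\{e(M+D+L):\ M,D,L\ge0,\ \ Q=L+D/\alpha,\ \ S=M+D/\gamma\}.
\]

\subsection{Useful Markets and Token Markets}

Market $j$ has a twice continuously differentiable inverse demand $v_j$ that maps $(0,\infty)$ onto $(0,\infty)$, with $v_j'<0$. Its price is $p_j=v_j(Q_j)$, and spending is $E_j=Q_jv_j(Q_j)$. It is convenient to use the inverse elasticity $\eta=1/\eps=-Qv'/v$. Then
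\begin{equation}\label{eq:E}
E'=v\,(1-\eta),\qquad E''=v'\,(2-\rho).
\end{equation}

Chain $k$ issues $R_k>0$ tokens at price $P_k$. Its dollar reward is $B_k=P_kR_k$, and the reward per unit of security is $w_k=B_k/S_k$. The T/I ratio becomes a nonnegative matrix $\Theta=(\theta_{kj})$ with no zero row or column, and the T/I condition reads
\begin{equation}\label{eq:TI}
B_k=\sum_j\theta_{kj}E_j\qquad\text{for all }k.
\end{equation}
We call $\theta_j=\sum_k\theta_{kj}$ the \emph{total T/I ratio} of market $j$.

\subsection{Equilibrium Definition}

Each market $j$ has a set $\cN_j\subseteq\{1,\dots,N\}$ of strategic agents, and each chain $k$ has such a set $\cN^k$. Any of these sets may be empty. At a given profile, agent $i$ expects the following revenue from supplying $z>0$ units:
\[
\begin{array}{lll}
 & \text{if price-taking} & \text{if strategic}\\[3pt]
\text{in market }j: & p_jz & z\,v_j(z+Q_j-q_{ij})\\[3pt]
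\text{on chain }k: & w_kz & B_k\,z/(z+S_k-s_{ik}).
\end{array}
\]
Supplying nothing earns nothing. Whenever $\cN_j\ne\emptyset$, we assume \emph{declining marginal revenue}: $E_j''<0$ everywhere, or equivalently $\rho_j<2$. A positive, strictly concave function on $(0,\infty)$ has positive derivative, so this assumption implies $\eta_j<1$.

\begin{definition}[Equilibrium]
Let $B\in\R_{>0}^m$. A non-degenerate profile is a \emph{$B$-equilibrium} if each $y_i$ maximizes agent $i$'s total expected revenue minus $C_i$. It is a \emph{$\Theta$-equilibrium} if, in addition, $B$ satisfies \eqref{eq:TI}.
\end{definition}

For Pass's technology, profit maximization is equivalent to his free-entry and zero-profit conditions.

\subsection{Marginal Revenues}

Let $\mathbf 1[\cdot]$ denote an indicator. The vector $\mu_i$ of agent $i$'s marginal revenues has coordinates
\begin{equation}\label{eq:MR}
\mu_{ij}=p_j+\mathbf 1[i\in\cN_j]\,q_{ij}v_j'(Q_j),\qquad
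\mu_i^k=\frac{B_k}{S_k}\Bigl(1-\mathbf 1[i\in\cN^k]\,\frac{s_{ik}}{S_k}\Bigr).
\end{equation}

\begin{lemma}[First-order conditions]\label{lem:foc}
A non-degenerate profile is a $B$-equilibrium if and only if $\mu_i\in\partial C_i(y_i)$ for all $i$.
\end{lemma}

\begin{proof}
Let $f_i$ be agent $i$'s expected revenue. It is differentiable at $y_i$ (one-sidedly in zero coordinates), with gradient $\mu_i$. It is also concave. Indeed, $z/(z+a)$ is concave for $a\ge0$, and $z\,v(z+a)$ has second derivative $v'\cdot(2-\rho z/(z+a))<0$. When $a=0$, assigning the value $0$ at $z=0$ preserves concavity. Hence $\mu_i\in\partial C_i(y_i)$ implies that $y_i$ is optimal. Conversely, if $y_i$ is optimal, then convexity of $C_i$ gives, for all $z\ge0$ and $t\in(0,1]$,
\[
f_i(y_i+t(z-y_i))-f_i(y_i)\le t\,(C_i(z)-C_i(y_i)).
\]
Divide by $t$ and let $t\to0$.
\end{proof}

The next lemma says exactly what convexity implies about two observations of one agent. It is the two-point case of Rockafellar's construction \cite[Theorem~24.8]{Rock}, normalized to give a technology. When we compare two outcomes, a prime marks the second one and $\Delta X$ means $X'-X$.

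\begin{lemma}[Two observations]\label{lem:two}
Let $z,z'\in\R_+^{n+m}$. If $\mu\in\partial C(z)$ and $\mu'\in\partial C(z')$ for a technology $C$, then $\Delta\mu\cdot\Delta z\ge0$. Conversely, if $\mu,\mu'$ are strictly positive and $\Delta\mu\cdot\Delta z\ge0$, then such a technology exists, and it can be taken finite and nondecreasing.
\end{lemma}

\begin{proof}
For the first claim, add the two subgradient inequalities. For the second, choose $a,a'\ge0$ with $\min\{a,a'\}=0$ and $\mu\cdot\Delta z\le a'-a\le\mu'\cdot\Delta z$, and set
\[
C(x)=\max\{0,\ a+\mu\cdot(x-z),\ a'+\mu'\cdot(x-z')\}.
\]
Then $C(z)=a$ and $C(z')=a'$, so $\mu$ and $\mu'$ are subgradients as required. The growth condition holds because $\mu>0$. To check that $C(0)=0$, suppose by symmetry that $a=0$. Then $a-\mu\cdot z\le0$ and $a'-\mu'\cdot z'\le-\mu'\cdot z\le0$.
\end{proof}

\section{Equilibria Parameterized by the Token-Inference Ratio}\label{sec:main}

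\subsection{The Threshold}

For each market $j$, fix an open interval $I_j\subseteq(0,\infty)$ and a number $H_j\in[0,1]$. If $H_j>0$, we require declining marginal revenue in market $j$. Call a profile \emph{admissible} if, for every $j$,
\[
Q_j\in I_j\qquad\text{and}\qquad\sum_{i\in\cN_j}(q_{ij}/Q_j)^2\le H_j.
\]
Every profile is admissible under the \emph{unrestricted} choice, in which $I_j=(0,\infty)$, and $H_j$ is $0$ if $\cN_j=\emptyset$ and $1$ otherwise. Define
\begin{equation}\label{eq:threshold}
\theta_j^*=\inf_{Q\in I_j}\frac{\eta_j\,(4-H_j\rho_j^2)}{(1-\eta_j)^2}
=\inf_{Q\in I_j}\frac{\eps_j\,(4-H_j\rho_j^2)}{(\eps_j-1)^2}.
\end{equation}
The quotient is $+\infty$ where $\eta_j=1$, which can happen only if $H_j=0$.

\subsection{Existence and the Exact Range of Uniqueness}

\begin{theorem}[Equilibria under arbitrary technology]\label{thm:main}
Fix the demands $v_j$, the matrix $\Theta$, and the pairs $(I_j,H_j)$.
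\begin{enumerate}
\item For any technologies and any sets of strategic agents, a $\Theta$-equilibrium exists. So does a $B$-equilibrium, for every $B\in\R^m_{>0}$.
\item Suppose that $\theta_j\le\theta_j^*$ for all $j$. For any technologies and any sets of strategic agents, any two admissible $\Theta$-equilibria have the same $Q$, $p$ and $P$. They also have the same $S_k$, unless a single agent in $\cN^k$ supplies all the security of chain $k$ in both.
\item Suppose that $\theta_j>\theta_j^*$ for some $j$. If $n>1$, suppose also that $\inf_{I_l}E_l=0$ for all $l\neq j$. Then there is an economy with two admissible $\Theta$-equilibria that differ in $Q_j$, $p_j$ and $P$. One can take $N=0$ if $H_j=0$, and $N=1$ otherwise.
\end{enumerate}
\end{theorem}

The extra hypothesis in part 3 says that the other markets can be small. It holds, for example, if their demands are isoelastic with $\eps_l\ne1$ and $I_l=(0,\infty)$. The proof of part 2 uses $v_j$ only on $I_j$, so that part also applies to demand curves that are irregular or bounded outside this interval.

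\paragraph{Proof overview.}
Compare two equilibria. By Lemma~\ref{lem:two}, the sum $\sum_i\Delta\mu_i\cdot\Delta y_i$ is nonnegative. It splits into one term for each market and one for each chain. A chain's term can be positive, because its reward changes, but it is at most $(\Delta\sqrt{B_k})^2$. A market's term is at most $-\theta_j^*(\Delta\sqrt{E_j})^2$. The T/I condition links these two quantities and gives uniqueness. For sharpness, we find a direction in which both estimates are nearly tight, and use Lemma~\ref{lem:two} to build the technologies. Existence follows from Brouwer's theorem and an a priori bound.

We begin with the two estimates. In each we suppress the index of the chain or market, and let $\kappa_i$ be $1$ if agent $i$ is strategic there and $0$ otherwise. A dot denotes a derivative in $t$.

\begin{lemma}[The security side]\label{lem:chain}
For any two non-degenerate profiles and any rewards $B,B'>0$ on a chain,
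\[
\sum_i\Delta s_i\,\Delta\mu_i\le(\Delta\sqrt B)^2.
\]
If $B=B'$ and equality holds, then either $S=S'$ or one strategic agent supplies all security in both profiles.
\end{lemma}

\begin{proof}
Interpolate over $t\in[0,1]$ so that each $s_i$ is affine in $t$, and so is $\sqrt B$. Put
\[
b=\dot B/B,\quad z_i=\dot s_i/S,\quad z=\sum_iz_i,\quad \sigma_i=s_i/S,\quad u=\sum_i\kappa_i\sigma_iz_i.
\]
Differentiating \eqref{eq:MR} gives $\dot\mu_i=(B/S)\bigl[b-z-\kappa_i\bigl(z_i+\sigma_i(b-2z)\bigr)\bigr]$, and hence
\begin{equation}\label{eq:chain}
\sum_i\dot s_i\dot\mu_i=B\Bigl[b(z-u)-(z-u)^2-\Bigl(\sum_i\kappa_iz_i^2-u^2\Bigr)\Bigr].
\end{equation}
By Cauchy--Schwarz, $u^2\le(\sum_i\kappa_i\sigma_i^2)(\sum_i\kappa_iz_i^2)\le\sum_i\kappa_iz_i^2$. So \eqref{eq:chain} is at most
\[
\frac{Bb^2}{4}=\Bigl(\frac{d}{dt}\sqrt B\Bigr)^2=(\Delta\sqrt B)^2.
\]
Since $\dot s_i=\Delta s_i$, integration over $t$ proves the inequality.

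If $B=B'$, then $b=0$, and equality forces $z=u$ and $u^2=\sum_i\kappa_iz_i^2$ for all $t$. If also $S\ne S'$, then $u=z\ne0$, so $\sum_i\kappa_i\sigma_i^2=1$. Thus one strategic agent supplies all security at $t=1/2$, and therefore at both endpoints.
\end{proof}

\begin{lemma}[The inference side]\label{lem:market}
Let $\vartheta$ be a real number with $0<\vartheta\le\theta^*$. For any two admissible profiles,
\[
\sum_i\Delta q_i\,\Delta\mu_i\le-\vartheta\,(\Delta\sqrt E)^2,
\]
and the inequality is strict if $Q\ne Q'$.
\end{lemma}

\begin{proof}
Interpolate each $q_i$ affinely, and let $a_i=q_i/Q$. The constraint $(\sum_i\kappa_iq_i^2)^{1/2}\le\sqrt H\,Q$ is convex, so $\sum_i\kappa_ia_i^2\le H$ along the path. Differentiating \eqref{eq:MR}, completing squares and using $v'<0$, we get
\[
\sum_i\dot q_i\dot\mu_i
=v'\Bigl[\dot Q^2+\sum_i\kappa_i\bigl(\dot q_i^2-\rho a_i\dot Q\dot q_i\bigr)\Bigr]
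\le-|v'|\,\dot Q^2\,\frac{4-H\rho^2}{4}.
\]
By \eqref{eq:E},
\[
\Bigl(\frac{d}{dt}\sqrt E\Bigr)^2=\frac{v^2(1-\eta)^2\dot Q^2}{4Qv}=|v'|\,\dot Q^2\,\frac{(1-\eta)^2}{4\eta}.
\]
Since $\vartheta(1-\eta)^2\le\eta(4-H\rho^2)$ on $I$, it follows that
\[
\sum_i\Delta q_i\,\Delta\mu_i\le-\vartheta\int_0^1\Bigl(\frac{d}{dt}\sqrt E\Bigr)^2dt\le-\vartheta\,(\Delta\sqrt E)^2.
\]

Suppose that $Q\ne Q'$ and equality holds. Then, between $Q$ and $Q'$, the function $\sqrt E$ is affine and $\vartheta(1-\eta)^2=\eta(4-H\rho^2)$. If $H>0$, then $\sqrt E$ is strictly concave, a contradiction. If $H=0$, then $\eta$ solves the quadratic $\vartheta(1-\eta)^2=4\eta$ at every point, so by continuity it is a constant other than $1$. Then $\sqrt E$ is proportional to $Q^{(1-\eta)/2}$. The exponent is neither $0$ nor $1$, so $\sqrt E$ is again not affine.
\end{proof}

We measure the difference between reward vectors by the Hellinger distance,
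\[
d(B,B')=\Bigl(\sum_k(\Delta\sqrt{B_k})^2\Bigr)^{1/2}.
\]
Cauchy--Schwarz gives $\sqrt{(\Theta E)_k(\Theta E')_k}\ge\sum_j\theta_{kj}\sqrt{E_jE_j'}$. Expanding the squares, we obtain the standard inequality
\begin{equation}\label{eq:hellinger}
d(\Theta E,\Theta E')^2\le\sum_j\theta_j\,(\Delta\sqrt{E_j})^2.
\end{equation}

\begin{proposition}[Response of spending to rewards]\label{prop:response}
Let $y$ be an admissible $B$-equilibrium and $y'$ an admissible $B'$-equilibrium of the same economy. For real numbers $0<\vartheta_j\le\theta_j^*$,
\[
\sum_j\vartheta_j\,(\Delta\sqrt{E_j})^2\le d(B,B')^2,
\]
and the inequality is strict if $Q\ne Q'$. If $B=B'$, then $Q=Q'$, and $S_k=S_k'$ except in the case described in Lemma~\ref{lem:chain}.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:foc} and~\ref{lem:two}, $\sum_i\Delta\mu_i\cdot\Delta y_i\ge0$. Bound each chain's contribution by Lemma~\ref{lem:chain} and each market's by Lemma~\ref{lem:market}. This gives the inequality and its strictness. If $B=B'$, strictness is impossible, so $Q=Q'$. Moreover, every contribution is then nonpositive, so every contribution is zero, and the equality case of Lemma~\ref{lem:chain} applies.
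\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove the three parts in order.

\paragraph{Part 1: Existence.}
Let $\delta\in(0,1)$ be small enough that the box $X_\delta=[0,1/\delta]^{n+m}$ contains $y^\circ$. For $y\in X_\delta^{N+1}$, use the perturbed totals $Q_j=\delta+\sum_iq_{ij}$ and $S_k=\delta+\sum_is_{ik}$. Define $p,E,B,w$ and $\mu_i$ from these totals as before, with $B$ given by \eqref{eq:TI}. All are continuous in $y$. Proximal maps are nonexpansive \cite[\S31]{Rock}, so the map
\[
y\longmapsto\Bigl(\operatorname*{arg\,min}_{z\in X_\delta}\ C_i(z)+\tfrac12\|z-y_i-\mu_i\|_2^2\Bigr)_{i=0}^N
\]
is continuous. By Brouwer's theorem it has a fixed point, at which
\begin{equation}\label{eq:VI}
C_i(z)\ge C_i(y_i)+\mu_i\cdot(z-y_i)\qquad\text{for all $i$ and all }z\in X_\delta.
\end{equation}

We bound this point uniformly in $\delta$. Taking $z=0$ gives $C_i(y_i)\le\mu_i\cdot y_i\le(p,w)\cdot y_i$. Summing over $i$,
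\[
\sum_iC_i(y_i)\le p\cdot Q+w\cdot S=\sum_j(1+\theta_j)E_j.
\]
Taking $i=0$ and $z=y^\circ$ gives $(p,w)\cdot y^\circ\le C_0(y^\circ)+p\cdot Q+w\cdot S$. By the growth condition and the positivity of $y^\circ$, there is a constant $K$, independent of $\delta$, such that
\begin{equation}\label{eq:apriori}
|Q|+|S|+|p|+|w|\le K\Bigl(1+\sum_jE_j\Bigr).
\end{equation}
Let $\zeta=1/(2K)$. If $Q_j\le\zeta$ or $p_j\le\zeta$, then $E_j\le\zeta(Q_j+p_j)$. Otherwise $Q_j$ lies in the compact interval $[\zeta,v_j^{-1}(\zeta)]$, on which $E_j$ is bounded. Substituting into \eqref{eq:apriori} shows that $Q,S,p,w$ are bounded uniformly in $\delta$. Since $p_j$ is bounded, $Q_j$ is bounded away from $0$. Hence so are $E_j$, $B_k$ and $S_k=B_k/w_k$.

Let $\delta\to0$ along a subsequence on which the fixed points converge. The limit is non-degenerate, and the marginal revenues converge to those of the limit. By lower semicontinuity, \eqref{eq:VI} holds there for every $z\ge0$. By Lemma~\ref{lem:foc}, the limit is a $\Theta$-equilibrium. For a $B$-equilibrium, repeat the argument with $B$ held constant; \eqref{eq:apriori} holds as before.

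\paragraph{Part 2: Uniqueness.}
Apply Proposition~\ref{prop:response} with $\vartheta_j=\theta_j$. If $Q\ne Q'$, then together with \eqref{eq:hellinger} it gives
\[
d(B,B')^2\le\sum_j\theta_j\,(\Delta\sqrt{E_j})^2<d(B,B')^2,
\]
which is absurd. So $Q=Q'$, and therefore $p=p'$, $B=B'$ and $P=P'$. The claim about $S_k$ is the last assertion of the proposition.

\paragraph{Part 3: Sharpness.}
We drop the index $j$ from $Q,E,\eta,\rho$ and $H$. Choose $Q\in I_j$ at which $\theta_j(1-\eta)^2>\eta(4-H\rho^2)$. Necessarily $\eta\ne1$. Given quantities $Q_l\in I_l$ in the other markets, let $B$ satisfy \eqref{eq:TI}, and put
\[
b_k=\frac{\theta_{kj}E\,(1-\eta)}{B_k},\qquad G=\frac14\sum_kB_kb_k^2.
\]
Thus $b_k$ is the elasticity of $B_k$ with respect to $Q$. If $n=1$, then $G=\theta_jE(1-\eta)^2/4$. If $n>1$, then $G$ tends to this value as spending in the other markets tends to zero. We may therefore fix the $Q_l$ so that
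\begin{equation}\label{eq:gap}
G>\eta E\,(1-H\rho^2/4).
\end{equation}
The fringe supplies all of these $Q_l$. In each of the two cases below we construct a path of profiles, along which $B$ is determined by \eqref{eq:TI}.

\emph{Case $H=0$.} Take $N=0$. At time $t$, the fringe supplies $(1+t)Q$ in market $j$ and $1+tb_k/2$ on chain $k$. At $t=0$ we have $\dot w_k=B_kb_k/2$, so by \eqref{eq:gap}
\[
\dot\mu_0\cdot\dot y_0=-\eta E+G>0.
\]

\emph{Case $H>0$.} Take $N=1$, with agent $1$ strategic in market $j$ and on every chain. Choose $a\in(0,\sqrt H)$ such that \eqref{eq:gap} holds with $a^2$ in place of $H$, and let $x=\rho a/2$. For parameters $h\in\R$ and $\sigma\in(0,1)$, consider the path
\begin{align*}
q_0&=(1-a+t(1-x))\,Q,& s_{0k}&=1-\sigma+tb_k/2,\\
q_1&=(a+tx)\,Q,& s_{1k}&=\sigma+thb_k/2.
\end{align*}
Agent $1$'s marginal revenue on chain $k$ is $B_ks_{0k}/S_k^2$. Differentiating \eqref{eq:MR} at $t=0$ gives
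\begin{align*}
\dot\mu_0\cdot\dot y_0&=-\eta E\,(1-x)+(1-h)\,G,\\
\dot\mu_1\cdot\dot y_1&=-\eta E\,x(1+x-\rho a)+hG-2(1-\sigma)h^2G.
\end{align*}
Without the last term, these two expressions sum to $G-\eta E(1-\rho^2a^2/4)>0$. Since $G>0$, we can choose $h$ so that, without that term, each is half of this sum. We then choose $\sigma$ so close to $1$ that both remain positive. All marginal revenues at $t=0$ are positive, since $\eta<1$ and $\sigma<1$.

In either case, compare time $0$ with a small time $t>0$. Both profiles are admissible and have strictly positive marginal revenues. For each agent,
\[
\Delta\mu_i\cdot\Delta y_i=t^2\,\dot\mu_i\cdot\dot y_i+o(t^2)>0.
\]
Lemma~\ref{lem:two} provides finite technologies under which, by Lemma~\ref{lem:foc}, both profiles are $\Theta$-equilibria. They differ in $Q_j$ and $p_j$. Since $\eta\ne1$, they also differ in $E_j$, and hence in $P_k$ whenever $\theta_{kj}>0$.
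\end{proof}

\section{The Feedback Loop and Economic Security}

\subsection{Stability}

Make the unrestricted choice of $(I_j,H_j)$, and suppose that every $\theta_j^*$ is positive. By Theorem~\ref{thm:main} and Proposition~\ref{prop:response}, each reward vector $B$ determines a unique vector $E(B)$ of equilibrium spending. The feedback loop is the map $F(B)=\Theta E(B)$. Its fixed points are the rewards of the $\Theta$-equilibria.

\begin{corollary}[Gain of the feedback loop]\label{cor:loop}
Let $\lambda>0$ satisfy $\theta_j\le\lambda^2\theta_j^*$ for all $j$. Then
\[
d(F(B),F(B'))\le\lambda\,d(B,B')\qquad\text{for all }B,B'.
\]
If $\lambda<1$, the iterates of $F$ converge to the equilibrium reward at rate $\lambda$ from every starting point. For $n=1$, no constant smaller than $\sqrt{\theta_1/\theta_1^*}$ is valid for all technologies.
\end{corollary}

\begin{proof}
Combine \eqref{eq:hellinger} with Proposition~\ref{prop:response} for $\vartheta_j=\theta_j/\lambda^2$. A fixed point exists by Theorem~\ref{thm:main}, and convergence follows. For the last claim, let $0<\lambda_0<\sqrt{\theta_1/\theta_1^*}$ and apply part 3 of the theorem to $\Theta/\lambda_0^2$. This gives an economy and rewards $B\ne B'$ with $F(B)=\lambda_0^2B$ and $F(B')=\lambda_0^2B'$. For this pair, $d(F(B),F(B'))=\lambda_0\,d(B,B')$.
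\end{proof}

\subsection{Monotonicity in Token Adoption}

Pass shows that, in his model with elastic demand, the token price and the attack cost $PR/2$ increase with $\theta$. Up to the threshold, the token price does so for every technology, with no further condition on elasticity.

\begin{corollary}\label{cor:monotone}
Let $n=m=1$ and $0<\theta<\theta'\le\theta^*$, with $\theta'$ finite. If $P$ and $P'$ are the token prices in admissible equilibria of one economy at ratios $\theta$ and $\theta'$, then $P<P'$.
\end{corollary}

\begin{proof}
We have $\Delta\sqrt B=(\sqrt{\theta'}-\sqrt\theta)\sqrt{E'}+\sqrt\theta\,\Delta\sqrt E$, where $E'$ is spending in the second equilibrium. Proposition~\ref{prop:response} with $\vartheta=\theta'$ gives $\sqrt\theta\,|\Delta\sqrt E|\le|\Delta\sqrt B|$. Hence $\Delta\sqrt B+|\Delta\sqrt B|>0$, which means $B'>B$.
\end{proof}

\section{Equilibria above the Threshold}

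Throughout this section all producers are price-takers, so $N=0$.

\subsection{ASICs and GPUs}

Add to Pass's model an installed stock of ASICs, which can supply up to $A$ units of security at no running cost and can produce no inference. This change alone makes the threshold tight for elastic demand.

\begin{proposition}\label{prop:asic}
Let $n=m=1$, and suppose that $\eps>1$ and $\theta>4\eps/(\eps-1)^2$ at some quantity $Q^\circ$. Then there are $e>0$, $A>0$ and $\alpha=\gamma\in(1,2)$ for which this economy has at least three equilibria with different token prices. In each, duplex work is active, and solo mining and solo inference are strictly unprofitable.
\end{proposition}

\begin{proof}
Let $\beta=1-\eta(Q^\circ)\in(0,1)$ and $p^\circ=v(Q^\circ)$. Set
\[
A=\Bigl(\frac2\beta-1\Bigr)Q^\circ,\qquad \bar e=p^\circ\Bigl(1+\frac{\theta\beta}{2}\Bigr),\qquad
\psi(Q)=\frac{(\bar e-v(Q))(A+Q)}{Q\,v(Q)}\quad\text{for }Q>v^{-1}(\bar e).
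\]
Then $\psi(Q^\circ)=\theta$. At $Q^\circ$, the hypothesis $\theta\beta^2>4\eta$ gives
\[
\frac{Q\psi'}{\psi}=\frac{2\eta}{\theta\beta}+\frac\beta2-\beta<0.
\]
Moreover, $\psi$ tends to $0$ at the left end of its domain, and $\psi\ge(\bar e-v)/v\to\infty$ as $Q\to\infty$. So $\psi(Q)=\theta$ also has a solution on each side of $Q^\circ$.

At each of the three solutions, put $p=v(Q)$ and $w=\bar e-p$. These six numbers lie in $(0,\bar e)$. Choose $\alpha=\gamma\in(1,2)$ so close to $1$ that $e=\bar e/\alpha$ exceeds all of them. Then duplex work breaks even, both solo activities lose money, and all ASICs run. Taking $D=\alpha Q$ clears the inference market and gives $S=A+Q$. The equation $\psi(Q)=\theta$ is exactly $wS=\theta pQ$. Finally, $PR=(\bar e-v(Q))(A+Q)$ is strictly increasing in $Q$.
\end{proof}

\paragraph{An example.}
Take the illustrative values $\alpha=\gamma=1.3$ and $\eps=2$ from \cite{Pass}, for which $\theta^*=8$. Let demand be $3600/p^2$, and let $e=120/13$, $A=720$ and $\theta=8.4$. Duplex work breaks even when $p+w=12$, and each of the following rows is an equilibrium.
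\[
\begin{array}{ccccccc}
\toprule
p&w&Q&S&pQ&PR&\text{attack cost }PR/2\\
\midrule
5&7&144&864&720&6048&3024\\
4&8&225&945&900&7560&3780\\
3&9&400&1120&1200&10080&5040\\
\bottomrule
\end{array}
\]
Pass's formula for the attack cost holds in each row, but $\theta$ no longer determines its value.

\subsection{Which Prices Can Coexist?}

The next result needs no regularity of demand. Let $\cD$ be any map from $\R^n_{>0}$ to $\R^n_{>0}$, so that cross-price effects are allowed. Write $B_k(p)=\sum_j\theta_{kj}p_j\cD_j(p)$. Call $p$ an \emph{equilibrium price} for a technology $C$ if there are positive vectors $w$ and $S$ with $(p,w)\in\partial C(\cD(p),S)$ and $w_kS_k=B_k(p)$ for all $k$. By Lemma~\ref{lem:foc}, this agrees with the earlier definition.

\begin{theorem}[Coexistence of equilibria]\label{thm:coexist}
Two price vectors $p$ and $p'$ are both equilibrium prices for some technology if and only if
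\begin{equation}\label{eq:coexist}
-(p'-p)\cdot(\cD(p')-\cD(p))\le d(B(p),B(p'))^2.
\end{equation}
\end{theorem}

\begin{proof}
If both are equilibrium prices, then $\Delta p\cdot\Delta Q+\Delta w\cdot\Delta S\ge0$ by Lemma~\ref{lem:two}. The AM--GM inequality gives
\[
\Delta w_k\,\Delta S_k=B_k+B_k'-w_kS_k'-w_k'S_k\le B_k+B_k'-2\sqrt{B_kB_k'},
\]
and \eqref{eq:coexist} follows. Conversely, set $w_k=S_k=\sqrt{B_k}$ and $w_k'=S_k'=\sqrt{B_k'}$. Then \eqref{eq:coexist} says that $\Delta p\cdot\Delta Q+\Delta w\cdot\Delta S\ge0$, and Lemma~\ref{lem:two} supplies the technology.
\end{proof}

\begin{corollary}[Spread of equilibrium prices]
Let $n=m=1$ and $\cD(p)=Kp^{-\eps}$ with $\eps>0$, $\eps\ne1$. Some technology has two equilibrium prices in the ratio $r>1$ if and only if
\[
\frac{\sinh((\eps+1)\tau)}{\sinh(|\eps-1|\tau)}\le\sqrt{1+\theta},\qquad\text{where }\tau=\tfrac14\ln r.
\]
In particular, $r<(1+\theta)^{\max\{1,1/\eps\}}$.
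\end{corollary}

\begin{proof}
Use the identity
\[
-\Delta p\,\Delta Q=\bigl(\sqrt{p'Q}-\sqrt{pQ'}\bigr)^2-\bigl(\sqrt{pQ}-\sqrt{p'Q'}\bigr)^2.
\]
It turns \eqref{eq:coexist} into $|\sqrt{p'Q}-\sqrt{pQ'}|\le\sqrt{1+\theta}\,|\sqrt{pQ}-\sqrt{p'Q'}|$. Substituting $p=\bar pe^{-2\tau}$ and $p'=\bar pe^{2\tau}$, with $e$ here the base of the natural logarithm, gives the stated condition. For $a>b>0$ we have $\sinh(a\tau)/\sinh(b\tau)>\exp((a-b)\tau)$. So the left side of the condition exceeds $r^{\min\{1,\eps\}/2}$.
\end{proof}

\section{One Kind of Compute and a Menu of Schemes}

We return to one useful market, one chain and a single kind of compute, and allow any set of schemes. An \emph{activity} is a pair $(x,u)\in\R_+^2$, the inference and security produced by one unit of compute. The \emph{menu} is a compact set of activities containing $L=(1,0)$ and $M=(0,1)$. Let $\mathcal K$ be the convex hull of the menu and the origin.

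As in \cite{Pass}, the marginal cost of compute at total usage $T$ is $c(T)$, where $c$ is continuous, weakly increasing and positive for $T>0$. Demand $\cD$ is continuous, weakly decreasing and positive on $(0,\infty)$. An equilibrium at ratio $\theta$ consists of prices $p,w>0$, a usage $T>0$ and a positive average output $(x,u)\in\mathcal K$ such that, with $e=c(T)$, $Q=Tx$ and $S=Tu$,
\[
px+wu=e=\max_{(x',u')\in\mathcal K}(px'+wu'),\qquad Q=\cD(p),\qquad wS=\theta pQ.
\]

\begin{theorem}[Closed form for any menu]\label{thm:menu}
For every $\theta>0$ there is exactly one such equilibrium. Its average output $(x,u)$ is the unique maximizer of $xu^\theta$ over $\mathcal K$, and
\[
p=\frac{e}{(1+\theta)x},\qquad w=\frac{\theta e}{(1+\theta)u},\qquad T=\frac{\cD(p)}{x},\qquad P=\frac{\theta p\,\cD(p)}{R}.
\]
\end{theorem}

\begin{proof}
The equations $px+wu=e$ and $wu=\theta px$ are equivalent to the formulas for $p$ and $w$. Given these formulas, the maximality condition becomes
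\begin{equation}\label{eq:nash}
\frac{x'}{x}+\theta\,\frac{u'}{u}\le1+\theta\qquad\text{for all }(x',u')\in\mathcal K.
\end{equation}
This is the necessary and sufficient condition for $(x,u)$ to maximize the strictly concave function $\ln x+\theta\ln u$ over $\mathcal K$. The maximizer exists and is positive, since $(\frac12,\frac12)\in\mathcal K$. It remains to solve
\[
Tx=\cD\Bigl(\frac{c(T)}{(1+\theta)x}\Bigr).
\]
The left side increases strictly from $0$ to $\infty$. The right side is positive, continuous and weakly decreasing in $T>0$. So there is exactly one solution.
\end{proof}

\paragraph{Recovering the three regimes.}
Let the menu consist of $L$, $M$ and $D=(1/\alpha,1/\gamma)$, with $\alpha,\gamma>1$. If $1/\alpha+1/\gamma<1$, the maximizer lies on the edge $LM$, which is Pass's Bitconia. Suppose instead that $1/\alpha+1/\gamma>1$. By \eqref{eq:nash}, the vertex $D$ is the maximizer exactly when $\alpha-1\le\theta\le1/(\gamma-1)$, and then $p=\alpha e/(1+\theta)$. This is pure Duplexia. For smaller $\theta$ the maximizer is on the edge $LD$ (Fortessia), and for larger $\theta$ it is on the edge $DM$ (mixed Duplexia).

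\begin{remark}[A larger menu can lower economic security]
In Pass's model with elastic demand, reducing the overheads never lowers the token price. Adding a scheme can lower it. Take $\theta=1$, $c\equiv1$ and $\eps=2$. With the single duplex scheme $(0.9,0.6)$, condition \eqref{eq:nash} gives $p=1/1.8$. If the scheme $(0.7,0.95)$ is added, it becomes the maximizer and $p=1/1.4$. The reward $PR$ falls to $7/9$ of its former value. Still, $p\le e$ for every menu, because $L\in\mathcal K$. So with constant $e$ and elastic demand, $PR$ never falls below its value $\theta e\,\cD(e)$ under ordinary proof of work.
\end{remark}

\end{document}
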